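# A short proof of the quenched strong law for branching Brownian motion among mild obstacles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Pi$ be a Poisson process of intensity $\nu>0$ in $\mathbb R^d$, $d\ge1$. Let $K$ be the union of the closed balls of radius $a>0$ centred at its points. Given $\Pi$, run a binary branching Brownian motion (BBM) from the origin, with branching rate $\beta$ outside $K$ and rate $\beta_1\in[0,\beta)$ in $K$. Let $N_t$ be the number of particles at time $t$.

Write $v_d$ for the volume of the unit ball and $\lambda$ for the principal Dirichlet eigenvalue of $-\frac12\Delta$ on that ball. Put
$$c_*=\lambda\,(\nu v_d/d)^{2/d}.$$

**Theorem 1.** For almost every $\Pi$, almost surely,
$$\lim_{t\to\infty}(\log t)^{2/d}\Big(\frac{\log N_t}{t}-\beta\Big)=-c_* .$$

### Previous results

The corresponding asymptotics for the mean of $N_t$ given $\Pi$ follow from Sznitman's theorem on Brownian motion among soft obstacles [S, Theorem 4.5.1]. Engländer [E] proved Theorem 1 with convergence in probability, for $\beta_1>0$. Öz [O] proved it as stated, and his is the simplest proof I know. I was not able to search the literature.

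For the upper bound, Öz relies on Sznitman's theorem. For the lower bound, he uses:

- a large-deviation theorem for BBM in expanding balls, which rests on an estimate for the splitting time of two randomly sampled particles;
- the simultaneous existence of trap-free balls in polynomially many cubes;
- a multiscale estimate for the probability of hitting such a ball;
- a bootstrap, followed by interpolation along a specially chosen sequence of times, because the resulting error bounds need not be summable over the integers.

### What is new

The proof below needs none of these estimates, nor the special sequence of times. It rests on one observation: a particle at the centre of a large trap-free ball has probability at least $1/16$ of founding a colony that grows at the ball's natural rate *for all time*.

Lévy's zero–one law then gives exponential growth almost surely. This disposes of the main difficulty in [O], the case $\beta_1=0$, without any quantitative hitting estimate. Exponential growth in turn supplies so many independent attempts to colonise a nearly optimal ball that the probability of failure is summable.

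Sections 3 and 4 contain this entire argument. Section 5 proves the first-moment bound that earlier proofs quote, so no result about random media is assumed.

Section 6 is not needed for Theorem 1. It shows that the same observation also gives the other main result of [O], on expanding balls, in the sharp form conjectured there.

### Borrowed ideas

The strategy of first producing many particles and then sending one to a large trap-free ball is Engländer's [E]. Eigenfunction martingales are classical; see, for example, [EK]. Section 5 combines standard devices from the study of Lifshitz tails: coarse graining, the Faber–Krahn inequality (as in [DV, S]), and IMS localisation.

## 2. Notation and standard tools

We write $P_x,E_x$ for the BBM started at $x$ in a fixed environment, omitting $x$ when it is $0$. Its filtration is $(\mathcal F_t)$, and $\mathcal N_t$ is the set of ancestral paths of the particles alive at time $t$. We write $\mathbf P_x,\mathbf E_x$ for a single Brownian motion $X$, and $\sigma_U$ for its exit time from $U$. Balls $B(x,r)$ are open, and a ball is *clear* if it misses $K$. Set $V=(\beta-\beta_1)1_K$.

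The *marked line* of a particle is obtained by following the first child at every branching. In every environment, it is a Brownian motion.

We use the following textbook facts.

**Gaussian tail.** We have $\mathbf P_0(\sigma_{(-y,y)^d}\le t)\le 2d\,e^{-y^2/(2t)}$.

**Moment formulas** (see [HR]). For a nonnegative path functional $F$,
$$E_x\sum_{\xi\in\mathcal N_t}F(\xi)=e^{\beta t}\,\mathbf E_x\big[e^{-\int_0^tV(X_s)ds}F(X)\big].\tag{1}$$
For a clear ball $D$, let $\mathcal N_t^D$ be the set of paths in $\mathcal N_t$ that stay in $D$, and let $N_t^D$ be their number. Put $S_tf(x)=e^{\beta t}\mathbf E_x[f(X_t);\sigma_D>t]$. For bounded $f\geq 0$, the sum $\sum_{\xi\in\mathcal N_t^D}f(\xi_t)$ has mean $S_tf(x)$ and second moment
$$S_t(f^2)(x)+2\beta\int_0^tS_s\big[(S_{t-s}f)^2\big](x)\,ds.\tag{2}$$

**Principal eigenfunction.** The principal Dirichlet eigenfunction $\phi$ of the unit ball is positive, continuous and radially decreasing. We normalise it by $\phi(0)=1$, and set $\phi_D(x)=\phi((x-z)/r)$ for $D=B(z,r)$.

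Three further analytic facts are stated in Section 5.

## 3. Growth in one ball

**Lemma 2.** Let $D$ be a clear ball of radius $r$ with $\gamma:=\beta-\lambda/r^2\ge\beta/2$. Let $x\in D$ and $m=\phi_D(x)$. Then
$$P_x\Big(N_t^D\ge \frac m2\,e^{\gamma t}\ \text{ for all }t\ge0\Big)\ge \frac m{16}.$$

For Theorem 1 we only need the case where $x$ is the centre, so that $m=1$.

*Proof.* Since $S_t\phi_D=e^{\gamma t}\phi_D$, the branching property shows that
$$W_t=e^{-\gamma t}\sum_{\xi\in\mathcal N_t^D}\phi_D(\xi_t)$$
is a right-continuous martingale with $W_0=m$. By (2) and $\phi_D^2\le\phi_D$,
$$E_xW_t^2\le m\Big(e^{-\gamma t}+\frac{2\beta}{\gamma}(1-e^{-\gamma t})\Big)\le4m.$$
Let $\tau=\inf\{t:W_t\le m/2\}$. Optional stopping and Cauchy–Schwarz give
$$m=E_xW_{t\wedge\tau}\le \frac m2+E_x[W_t;\tau>t]\le\frac m2+\sqrt{4m\,P_x(\tau>t)}.$$
Thus $P_x(\tau>t)\ge m/16$ for every $t$, and so $P_x(\tau=\infty)\ge m/16$. Finally, $N_t^D\ge e^{\gamma t}W_t$. ∎

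## 4. The lower bound in Theorem 1

### Step 1: The population grows exponentially

Define $r_0$ by $\lambda/r_0^2=\beta/2$, and call $x$ *good* if $B(x,r_0)$ is clear.

Let $X$ be a Brownian motion independent of $\Pi$. The sequence $(X_n)_{n\in\mathbb N}$ is almost surely unbounded. Given $X$, we can therefore select infinitely many disjoint balls of the form $B(X_n,r_0+a)$. They are free of Poisson points independently, each with the same positive probability. Hence $X_n$ is good infinitely often, almost surely. By Fubini's theorem, for almost every $\Pi$, the marked line $Y$ of the initial particle is almost surely at a good point at infinitely many integer times.

Fix such a $\Pi$, and let $G=\{\liminf_{t\to\infty} t^{-1}\log N_t\ge\beta/2\}$. By Lemma 2, $P(G\mid\mathcal F_n)\ge1/16$ whenever $Y_n$ is good. By Lévy's zero–one law, $P(G\mid\mathcal F_n)\to1_G$ almost surely. Therefore $P(G)=1$.

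### Step 2: There is a nearly optimal clear ball

Fix $\delta\in(0,1/3)$. For large integers $n$, define two times and a radius by
$$s=n^{1-2\delta},\qquad u=n^{1-\delta},\qquad \nu v_dr^d=(1-3\delta)\,d\log n .$$
The cube $(-s,s)^d$ contains $n^{d(1-2\delta)+o(1)}$ disjoint balls of radius $r+1+a$. They are free of Poisson points independently, each with probability $n^{-d(1-3\delta)+o(1)}$. The probability that none is free is at most $\exp(-n^{d\delta+o(1)})$, which is summable.

By Borel–Cantelli, for almost every $\Pi$ and all large $n$, there is a clear ball $B(z_n,r+1)$ with $z_n\in(-s,s)^d$. Fix an environment with this property in which also $P(G)=1$.

### Step 3: Some particle colonises that ball

Put $A=\sqrt{2\beta+2}$. Let $F_n$ be the event that at time $s$ there are at least $e^{\beta s/3}$ particles, all lying in $(-As,As)^d$. By (1) and the Gaussian tail, the probability that some particle lies outside this cube is at most $2d\,e^{-s}$, which is summable in $n$. Together with Step 1, this shows that almost surely $F_n$ holds for all large $n$.

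Put $\gamma=\beta-\lambda/r^2$. Call a particle alive at time $s$ *successful* if both of the following hold:

1. its marked line is in $B(z_n,1)$ at time $s+u$;
2. the marked particle at that time has at least $\frac12e^{\gamma(n-s-u)}$ descendants at time $n$.

Condition on $\mathcal F_s$ and suppose that $F_n$ holds. Every particle is within distance $O(s)$ of $z_n$. By the Gaussian density, the first requirement has probability at least
$$v_d(2\pi u)^{-d/2}e^{-Cs^2/u}=e^{-o(s)},$$
where $C=C(d,\beta)$. When it is met, the ball of radius $r$ centred at the marked particle is clear. By Lemma 2, the second requirement then has conditional probability at least $1/16$.

Different particles succeed independently given $\mathcal F_s$, so
$$P(F_n\text{ holds and no particle is successful})\le\exp\big(-e^{\beta s/3-o(s)}\big).$$
This is summable in $n$. Hence, almost surely, there is a successful particle for every large $n$. For $t\in[n,n+1]$ we then have
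$$\log N_t\ge\log N_n\ge\Big(\beta-\frac\lambda{r^2}\Big)(n-s-u)-\log2
=\beta t-\Big(\frac{c_*}{(1-3\delta)^{2/d}}+o(1)\Big)\frac t{(\log t)^{2/d}}.$$
Letting $\delta\downarrow0$ along a sequence proves the lower bound. ∎

## 5. The upper bound in Theorem 1

By Markov's inequality and Borel–Cantelli, almost surely $N_n\le n^2EN_n$ for all large integers $n$. Since $N_t\le N_{\lceil t\rceil}$, it suffices to show that, for almost every $\Pi$,
$$EN_n\le\exp\Big(\beta n-(c_*-o(1))\frac n{(\log n)^{2/d}}\Big).\tag{3}$$
This is the estimate that [E] and [O] take from Sznitman's work. We prove it directly.

Let $\mathcal E(f)=\int(\frac12|\nabla f|^2+Vf^2)$. For an open cube or ball $U$, let $\Lambda(U)$ be the infimum of $\mathcal E(f)$ over Lipschitz functions $f$ that vanish outside $U$ and satisfy $\|f\|_2=1$. We use three classical facts.

- **Poincaré inequality.** If $Q$ is a cube of side $\ell$ and $\bar f$ is the mean of $f$ on $Q$, then $\int_Q(f-\bar f)^2\le\ell^2\int_Q|\nabla f|^2$.

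- **Faber–Krahn inequality.** For nonzero, compactly supported Lipschitz $g$,
$$\tfrac12\|\nabla g\|_2^2\ge\lambda\,\big(v_d/|\{g\ne0\}|\big)^{2/d}\,\|g\|_2^2 .$$

- **Feynman–Kac formula and spectral theorem.** The operator $f\mapsto\mathbf E_\cdot[e^{-\int_0^tV(X_s)ds}f(X_t);\sigma_U>t]$ has norm $e^{-t\Lambda(U)}$ on $L^2(U)$.

The standard Gaussian density has $L^2$ norm at most $1$. Ignoring $V$ and the boundary during $[0,1]$ and applying Cauchy–Schwarz, we obtain from the third fact
$$\mathbf E_0\big[e^{-\int_0^tV(X_s)ds};\sigma_U>t\big]\le|U|^{1/2}e^{-(t-1)\Lambda(U)},\qquad t\ge1.\tag{4}$$

Write $\Lambda_n=\Lambda((-n,n)^d)$. By (1), (4) and the Gaussian tail,
$$EN_n\le e^{\beta n}\big(2d\,e^{-n/2}+(2n)^{d/2}e^{-(n-1)\Lambda_n}\big).$$
Thus (3) follows from the next lemma.

**Lemma 3.** For almost every $\Pi$, $\ \liminf_{n\to\infty}(\log n)^{2/d}\Lambda_n\ge c_*$.

*Proof.* Since $\Lambda_n$ is nonincreasing, it suffices to let $n$ run through the powers of $2$. Fix $\theta>1$ and set
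$$R=(\log n)^{1/d},\qquad \ell=\log R,\qquad M=\ell\lceil R/\sqrt\ell\,\rceil\sim R\sqrt\ell .$$
For $z\in\mathbb Z^d$, call $\ell z+[0,\ell)^d$ a *cell* and $D_z=Mz+(-M,M)^d$ a *box*. Up to a null set, a box is a union of $(2M/\ell)^d=o(\log n)$ cells. A cell is *empty* if it contains no Poisson point. A box is *relevant* if it meets $(-n,n)^d$. For large $n$ there are at most $n^d$ relevant boxes.

*(a) The empty cells have limited volume.* A given family of cells of total volume at least $\theta dR^d/\nu$ is entirely empty with probability at most $n^{-\theta d}$. A union bound over relevant boxes, and over families of cells in each, gives $n^d\,2^{o(\log n)}n^{-\theta d}$. This is summable over powers of $2$. So almost surely, for large $n$, the empty cells of each relevant box have total volume at most $\theta dR^d/\nu$.

*(b) The energy controls the mass on the other cells.* If a cell $Q$ is nonempty and $\ell\ge2a$, then $|Q\cap K|\ge2^{-d}v_da^d$. Moreover,
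$$|Q\cap K|\,\bar f^{\,2}\le2\int_{Q\cap K}f^2+2\int_Q(f-\bar f)^2,
\qquad \int_Qf^2=\ell^d\bar f^{\,2}+\int_Q(f-\bar f)^2 .$$
Poincaré's inequality therefore gives, with $C=C(d,a,\beta-\beta_1)$,
$$\int_Qf^2\le C\ell^{d+2}\int_Q\big(\tfrac12|\nabla f|^2+Vf^2\big).\tag{5}$$

*(c) One box.* We claim that, uniformly over relevant boxes $D$,
$$\Lambda(D)\ge(c_*\theta^{-2/d}-o(1))R^{-2}.\tag{6}$$
Let $f$ be Lipschitz and vanish outside $D$, with $\|f\|_2=1$. We may assume that $\mathcal E(f)\le c_*R^{-2}$. Put $h=\ell^{-1}|D|^{-1/2}$ and $g=(|f|-h)_+$. Then $\|g\|_2\ge1-1/\ell$ and $|\nabla g|\le|\nabla f|$.

Use (a) on the empty cells, and Chebyshev's inequality with (5) on the others. This gives
$$|\{g\neq0\}|\le\frac{\theta dR^d}\nu+h^{-2}C\ell^{d+2}c_*R^{-2}
=\Big(\frac{\theta d}\nu+o(1)\Big)R^d,$$
because the second term is $O(\ell^{3d/2+4}R^{d-2})$. Since $\mathcal E(f)\ge\frac12\|\nabla g\|_2^2$, the Faber–Krahn inequality yields (6).

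*(d) Patching the boxes.* Put
$$\chi_z(x)=1_{D_z}(x)\prod_{i=1}^d\cos\frac{\pi(x_i-Mz_i)}{2M}.$$
Then $\sum_z\chi_z^2=1$, and $\sum_z|\nabla\chi_z|^2=d\pi^2/(4M^2)$ almost everywhere. For Lipschitz $f$ vanishing outside $(-n,n)^d$ with $\|f\|_2=1$, the product rule gives
$$\mathcal E(f)+\frac{d\pi^2}{8M^2}=\sum_z\mathcal E(\chi_zf)\ge\min_{D\text{ relevant}}\Lambda(D).$$
As $M^{-2}=o(R^{-2})$, (6) implies $\liminf R^2\Lambda_n\ge c_*\theta^{-2/d}$. Let $\theta\downarrow1$ along a sequence. ∎

This completes the proof of Theorem 1.

## 6. A by-product: the expanding-ball theorem

In this section there are no obstacles, so the branching rate is $\beta$ everywhere.

**Theorem 4.** Let $r=r(t)\to\infty$ with $r=o(t)$. Put $D=B(0,r)$ and $p_t=\mathbf P_0(\sigma_D\ge t)$. For every $\kappa>0$,
$$\lim_{t\to\infty}\frac1r\log P\big(N_t^D<e^{-\kappa r}p_te^{\beta t}\big)=-\min(\kappa,\sqrt{2\beta}).$$

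For increasing $r=o(\sqrt t)$, Theorem 2 of [O] gives this limit when $\kappa\le\sqrt{\beta/2}$, and non-matching bounds otherwise. The full formula is Conjecture 1 there. I recall that it appears in later work of Öz, so I claim no priority for the formula.

*Proof.* Write $L=e^{-\kappa r}p_te^{\beta t}$ and $\sigma_\rho=\sigma_{B(0,\rho)}$. Let $H(x)$ be the average of $\exp(\sqrt{2\beta}\,w\cdot x)$ over unit vectors $w$. Then $H$ is radial, $H(0)=1$, and $\log H(x)\sim\sqrt{2\beta}\,|x|$ as $|x|\to\infty$. Optional stopping of the martingale $e^{-\beta t}H(X_t)$ gives
$$\mathbf E_0e^{-\beta\sigma_\rho}=e^{-\sqrt{2\beta}\,\rho+o(\rho)}.\tag{7}$$

*Lower bound.* If the initial particle leaves $D$ by time $t$ and before it branches, then $N_t^D=0$. By (7), this has probability at least
$$\mathbf E_0e^{-\beta\sigma_r}-e^{-\beta t}=e^{-\sqrt{2\beta}\,r+o(r)}.$$

Alternatively, with probability $\frac12e^{-\kappa r}$ there is no branching before time $s=(\kappa r+\log2)/\beta$, and $s<t$ for large $t$. Given this event, $N_t^D$ has mean $p_te^{\beta(t-s)}=L/2$. Markov's inequality then gives $P(N_t^D<L)\ge\frac14e^{-\kappa r}$.

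*Upper bound.* Put $\gamma=\beta-\lambda/r^2$. Brownian scaling and (4) for the unit ball with $V=0$ give $p_t\le Ce^{-\lambda t/r^2}$ with $C=C(d)$; the case $t<r^2$ is trivial. Hence $L\le Ce^{\gamma t-\kappa r}$.

Fix $\theta\in(0,1)$. Let $k=\lceil r^2\rceil$, and let $T$ be the first time at which there are $k$ particles. Since $N_s$ is geometric with parameter $e^{-\beta s}$, we have $P(T\ge s)\le ke^{-\beta s}$. We discard two events.

- The event $T>\theta\kappa r/\beta$ has probability at most $ke^{-\theta\kappa r}$.
- The event that some ancestral path leaves $B(0,\theta r)$ by time $T$ has probability at most $k^2\,\mathbf E_0e^{-\beta\sigma_{\theta r}}$. Indeed, given the genealogy and the branching times, each of the $k$ paths is Brownian. So the probability is at most $k$ times the probability that $T$ exceeds an independent copy of $\sigma_{\theta r}$.

Outside these events, at time $T<t$ there are $k$ particles whose paths have stayed in $B(0,\theta r)$. On that ball $\phi_D\ge m_\theta$, for a constant $m_\theta>0$ independent of $t$. Apply the strong Markov property and Lemma 2 to each particle. With conditional probability at least $1-(1-m_\theta/16)^k$, we get
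$$N_t^D\ge\tfrac12m_\theta e^{\gamma(t-T)}\ge\tfrac12m_\theta e^{\gamma t-\theta\kappa r}\ge L$$
for large $t$. Together with (7), this yields
$$P(N_t^D<L)\le ke^{-\theta\kappa r}+k^2e^{-\theta\sqrt{2\beta}\,r+o(r)}+e^{-m_\theta r^2/16}.$$
Take logarithms, divide by $r$, let $t\to\infty$, and then let $\theta\uparrow1$. ∎
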